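\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Partial fractions and non-invariant solutions of the heavenly equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martina, Sheftel and Winternitz studied a family of solutions of the heavenly
equation containing an arbitrary holomorphic function, and listed the members
that have a continuous symmetry. We give a short proof of their classification,
for both signs of the equation at once. The invariance condition is a rational
function of time. Its value at infinity and one residue give two equations,
each of which is solved in a few lines. The proof covers all degenerate cases.
It also shows that one entry of the original list lacks a logarithm and that
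one family has to be added.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Symmetry reduction cannot reach the solutions of a differential equation that
have no continuous symmetry. When the symmetry algebra is infinite-dimensional,
even recognizing such a solution takes some work, since the generator to be
excluded contains an unknown function. We consider this problem for the
heavenly equation
\begin{equation}
u_{z\bar z}=\kappa(e^u)_{tt},\qquad \kappa=\pm1,
\label{heav}
\end{equation}
where $u$ and $t$ are real and $z$ is complex. It governs self-dual vacuum
metrics with a rotational Killing vector \cite{bf}. The solutions in question
are
\begin{equation}
e^u=\frac{|t+b(z)|^2}{Q^2},\qquad
Q=\begin{cases} z+\bar z & \text{for } \kappa=1,\\
1+z\bar z & \text{for } \kappa=-1,\end{cases}
\label{sol}
\end{equation}
with $b$ holomorphic. Calderbank and Tod \cite{ct} found them for $\kappa=-1$.
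Martina, Sheftel and Winternitz \cite{msw} obtained them for both signs by group
foliation. Their main result, Theorems 2 and 3 of \cite{msw}, says that
(\ref{sol}) is non-invariant exactly when $b$ lies outside an explicit list.
The later papers \cite{sheftel,ns} refer to \cite{msw} for this fact, and we
know of no other proof.

The proof in \cite{msw} clears the denominators in the invariance condition and
collects powers of $t$. This gives three equations, two of which mix $b$ with
$\bar b$. The first is solved by a different device for each sign of $\kappa$,
under genericity assumptions when $\kappa=1$. The second is treated by
separation of variables, and the third removes the separation constant. Only
the generic case is written out.

Our method is to keep the denominators. A symmetry of (\ref{sol}) should respect
the leading coefficient and the roots of the quadratic polynomial
$t\mapsto e^u$, and partial fractions display these requirements separately.
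The closest earlier idea is in Section 3 of \cite{ct}. There the expressions
$f/(t+b)+\bar f/(t+\bar b)$, credited to Strachan, appear as solutions of the
linearized equation, and a translation and a scaling are seen to give $f$ affine
in $b$. We write down the corresponding formula for an arbitrary symmetry and
read the classification from it.

The whole proof is in Sections \ref{sec:sym} and \ref{sec:check}. Section
\ref{sec:compare} matches the result with the list of \cite{msw} and shows that
our corrections are necessary. Sections \ref{sec:derive} and \ref{sec:resolv}
are not used in the proof. They give a short derivation of (\ref{sol}) and a
verification of the remaining theorem of \cite{msw}.

\section{Point symmetries and the family of solutions}
\label{sec:sym}

The generators of point symmetries of (\ref{heav}) are \cite{ass}
\begin{equation}
X=(\alpha+\beta t)\partial_t+a\partial_z+\bar a\partial_{\bar z}
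+(2\beta-a'-\bar a')\partial_u ,
\label{gen}
\end{equation}
where $\alpha,\beta$ are real constants and $a(z)$ is holomorphic. By
definition, a solution is {\it invariant under} $X$ if $X$ is tangent to its
graph, that is, if
\begin{equation}
R:=(\alpha+\beta t)u_t+au_z+\bar au_{\bar z}+a'+\bar a'-2\beta
\label{R}
\end{equation}
vanishes. It is {\it non-invariant} if this happens only for $X=0$.

Let $b$ be holomorphic on a connected open set $U$ where $Q\ne0$. We consider
(\ref{sol}) at the points where $t+b\ne0$. For both signs
\begin{equation}
Q_{zz}=0,\qquad Q_zQ_{\bar z}-QQ_{z\bar z}=\kappa .
\label{Q}
\end{equation}
Since $\ln|t+b|^2$ is harmonic in $z$, we get
$u_{z\bar z}=2\kappa/Q^2=\kappa(e^u)_{tt}$. Thus (\ref{sol}) solves
(\ref{heav}) for every $b$.

\section{Invariant and non-invariant members of the family}
\label{sec:check}

We work on the product of a small disc and a $t$-interval. The conditions found
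below extend to all of $U$ by the identity theorem, so local and global
invariance are the same here.

Substitute
\[
u_t=\frac1{t+b}+\frac1{t+\bar b},\qquad u_z=\frac{b'}{t+b}-\frac{2Q_z}{Q}
\]
into (\ref{R}) and use $\alpha+\beta t=\beta(t+b)+\alpha-\beta b$. This gives
\begin{equation}
R=K+\frac{E}{t+b}+\frac{\bar E}{t+\bar b},
\label{key}
\end{equation}
where
\[
K=a'+\bar a'-\frac{2(aQ_z+\bar aQ_{\bar z})}{Q},\qquad E=ab'-\beta b+\alpha
\]
do not depend on $t$.

If $R$ vanishes on a $t$-interval, it vanishes as a rational function of $t$.
Its value at infinity gives $K=0$. Its residue at $t=-b$ gives $E=0$ on the open
set where $b\ne\bar b$, and hence everywhere if that set is not empty, because
$E$ is holomorphic. If the set is empty, then $b$ is a real constant, $E$ is
real and the residue is $2E$, so again $E=0$. Therefore
\[
R=0\quad\iff\quad K=0\ \text{ and }\ E=0 .
\]

Consider first $K=0$. Since $Q_{zz}=0$, we have $(QK)_{zz}=Qa'''$. So $K=0$
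forces $a=a_2z^2+a_1z+a_0$, and for such $a$
\[
QK=\begin{cases}
2(a_2+\bar a_2)z\bar z-(a_1-\bar a_1)(z-\bar z)-2(a_0+\bar a_0), & \kappa=1,\\
(a_1+\bar a_1)(1-z\bar z)+2(a_2-\bar a_0)z+2(\bar a_2-a_0)\bar z, & \kappa=-1.
\end{cases}
\]
Hence $K=0$ exactly when
\begin{equation}
a=a_2z^2+a_1z+a_0,\qquad
\begin{cases}
a_0,a_2\in i\mathbb R,\quad a_1\in\mathbb R & \text{for }\kappa=1,\\
a_2=\bar a_0,\quad a_1\in i\mathbb R & \text{for }\kappa=-1.
\end{cases}
\label{adm}
\end{equation}
We call these polynomials {\it admissible}. They are the classical Killing
fields of the metric $|dz|^2/Q^2$ of the hyperbolic plane or the sphere.

The condition $E=0$ is the linear equation
\begin{equation}
ab'=\beta b-\alpha .
\label{ode}
\end{equation}
If it holds with $a\equiv0$ and $X\ne0$, then $b$ is constant. A constant $b$
also satisfies it with $\alpha=\beta=0$ and any admissible $a$. In listing the
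invariant solutions we may therefore assume $a\not\equiv0$. Let $w$ be a
primitive of $1/a$ on a disc where $a$ has no zeros. Then (\ref{ode}) reads
$db/dw=\beta b-\alpha$, with the general solution
\begin{equation}
b=\frac\alpha\beta+Ce^{\beta w}\quad(\beta\ne0),\qquad\quad
b=C-\alpha w\quad(\beta=0),
\label{b}
\end{equation}
where $C\in\mathbb C$. The polynomial $a$ has two simple roots, a double root,
one simple root or no root. Inserting $w=\int dz/a$ for these four
possibilities completes the proof of the following theorem.

\begin{theorem}
\label{main}
For $\kappa=\pm1$ and any holomorphic $b$, formula {\rm(\ref{sol})} defines a
solution of {\rm(\ref{heav})}. It is invariant under the generator
{\rm(\ref{gen})} if and only if {\rm(\ref{adm})} and {\rm(\ref{ode})} hold. It
is non-invariant if and only if $b$ is not a branch of one of the functions
below. Here $a\not\equiv0$ is admissible, $\alpha,\beta\in\mathbb R$ and
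$C\in\mathbb C$. In each item the first formula is for $\beta\ne0$ and the
second for $\beta=0$.
\begin{enumerate}
\item For $a=A(z-z_1)(z-z_2)$ with $D=A(z_1-z_2)\ne0$:
\[
b=\frac\alpha\beta+C\left(\frac{z-z_1}{z-z_2}\right)^{\beta/D},\qquad
b=C-\frac\alpha D\ln\frac{z-z_1}{z-z_2}.
\]
\item For $a=A(z-z_1)^2$:
\[
b=\frac\alpha\beta+C\exp\left[-\frac{\beta}{A(z-z_1)}\right],\qquad
b=C+\frac{\alpha}{A(z-z_1)}.
\]
\item For $a=A(z-z_1)$:
\[
b=\frac\alpha\beta+C(z-z_1)^{\beta/A},\qquad b=C-\frac\alpha A\ln(z-z_1).
\]
\item For $a=A$:
\[
b=\frac\alpha\beta+Ce^{\beta z/A},\qquad b=C-\frac\alpha A\,z .
\]
\end{enumerate}
Each listed function gives a solution invariant under the generator
{\rm(\ref{gen})} with the same $\alpha$, $\beta$ and $a$.
\end{theorem}

Non-invariance can often be seen without the list. If $b'(z_0)=0$ and $b(z_0)$
is not real, then (\ref{ode}) at $z_0$ gives $\alpha=\beta=0$, and so
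$ab'\equiv0$. This proves the following test.

\begin{corollary}
If $b$ is not constant and has a non-real critical value, then the solution
{\rm(\ref{sol})} is non-invariant. An example for both signs is $b=(z-1)^2+i$.
\end{corollary}

\section{Comparison with the original list}
\label{sec:compare}

We refer to the arXiv text of \cite{msw} and to its constants
$C_1,C_2,\lambda,\nu$. For $\kappa=1$ the eight cases of its Theorem 2
correspond to our items as follows.
\begin{center}
\begin{tabular}{c|c|l}
Item & Cases in \cite{msw} & Parameters\\ \hline
1 & 1, 2 & $A=C_1$,\quad $z_{1,2}=-\lambda\pm\nu$,\quad $D=2\sqrt{-C_1C_2}$\\
2 & 3, 4 & $A=C_1$,\quad $z_1=-\lambda$\\
3 & 5 & $A=C_1$,\quad $z_1=-C_2/C_1$\\
4 & 6, 7, 8 & $A=C_2$;\quad case 8 is $\alpha=\beta=0$
\end{tabular}
\end{center}
For $\kappa=-1$, the change of notation in Theorem 3 of \cite{msw} amounts to
completing the square in $a$. For this sign a non-zero admissible $a$ has
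$a_1^2-4a_0a_2=-|a_1|^2-4|a_0|^2\ne0$, so only items 1 and 3 actually occur.

Theorem \ref{main} differs from the original statements in three places.
\begin{enumerate}
\item The logarithmic family of item 3 is absent from \cite{msw}. It contains
$b=\ln z$ for $\kappa=1$ (with $a=z$, $\alpha=-1$) and $b=i\ln z$ for
$\kappa=-1$ (with $a=iz$, $\alpha=1$). Every function listed in \cite{msw} is
rational or satisfies (\ref{ode}) with a polynomial $a$ and $\beta\ne0$. These
two functions do neither, since they are not rational while their derivatives
are.

\item Case 2 of \cite{msw} lacks the logarithm of item 1. As written it contains
$b=i(z+1)/(z-1)$, obtained with $C_1=-C_2=i$ and $\lambda=0$. For this $b$,
equation (\ref{ode}) gives
\[
a=-\tfrac12\left[\beta(z^2-1)+i\alpha(z-1)^2\right].
\]
For $\kappa=1$ this is admissible only if $\alpha=\beta=0$, so the solution is
in fact non-invariant.

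\item In the generator of case 1, the term $-2(z-\bar z)\partial_u$ should be
$-2(z-\bar z+2\lambda)\partial_u$, as (\ref{gen}) shows.
\end{enumerate}

\section{Derivation of the solutions from the constraint}
\label{sec:derive}

The poles in $t$ also explain where (\ref{sol}) comes from. In \cite{msw} it is
derived from the Ansatz $\rho_t=-u_t\rho$, where $\rho=e^{-u}u_{z\bar z}$, under
the assumption $u_{zt}\ne0$. The Ansatz says that $u_{z\bar zt}=0$. As
Calderbank and Tod \cite{ct} observed, (\ref{heav}) then makes $e^u$ a
polynomial in $t$ of degree at most two. They solve five differential equations
for its coefficients. We use its roots instead.

On a dense open set of $z$, the degree and the root multiplicities $m_j$ are
locally constant. Near a point of this set the distinct roots $-r_j$ are smooth
and
\[
u_t=\sum_j\frac{m_j}{t+r_j}.
\]
The coefficient of $(t+r_j)^{-3}$ in $u_{z\bar zt}$ is
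$2m_j(r_j)_z(r_j)_{\bar z}$, so this product vanishes. Since $u_{zt}\ne0$, some
$r_j$ has $(r_j)_z\ne0$ near the point. It is therefore a non-constant
holomorphic function $b$. The polynomial is real and $b\ne\bar b$ on a dense
set, so $e^u=|t+b|^2e^{\Gamma(z,\bar z)}$.

Now (\ref{heav}) becomes $\Gamma_{z\bar z}=2\kappa e^\Gamma$. By Liouville's
classical formula \cite{liouville}, every real solution of this equation is
locally $e^\Gamma=|c'|^2/Q(c,\bar c)^2$, with $c$ holomorphic and $c'\ne0$. We
have obtained the following statement.

\begin{proposition}
Let $u$ be a smooth solution of {\rm(\ref{heav})} with $u_{z\bar zt}=0$ and
$u_{zt}\ne0$. Near each point of a dense open set, a conformal symmetry
$z\mapsto c(z)$, $u\mapsto u-\ln|c'|^2$ brings $u$ to the form
{\rm(\ref{sol})}.
\end{proposition}

\section{Commutators and the resolving system}
\label{sec:resolv}

We have not needed the resolving system of the group foliation. Theorem 1 of
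\cite{msw} expresses this system through commutators and leaves the check to
the reader. For completeness we supply it.

The independent variables are now $t$, $p$ (standing for $u_t$) and $\rho$. The
unknowns are real functions $F\ne0$ and $\tau$ and a complex function $\lambda$.
Put
\[
\delta=\partial_t+(\kappa\rho-p^2)\partial_p+\tau\partial_\rho,\qquad
Y=\partial_p+\lambda\partial_\rho,
\]
\[
M=\kappa\bar\lambda-3p-\delta(F)/F,\qquad N=(p\rho+\tau)/F .
\]
The commutation relations are
\begin{equation}
[\delta,Y]=MY,\qquad[\delta,\bar Y]=\bar M\bar Y,\qquad[Y,\bar Y]=N(Y-\bar Y).
\label{alg}
\end{equation}
The resolving system consists of
\begin{align}
\delta(F)&=[\kappa(\lambda+\bar\lambda)-5p]F,\label{r1}\\
\delta(\lambda)-Y(\tau)&=(2p-\kappa\lambda)\lambda,\label{r2}\\
Y(\bar\lambda)-\bar Y(\lambda)&=N(\lambda-\bar\lambda),\label{r3}\\
F\bigl(Y(\bar\lambda)+\bar Y(\lambda)\bigr)&=
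2\kappa\bigl[\delta(\tau)+2F+4p\tau+\kappa\rho^2+2p^2\rho\bigr]
-FN(\lambda+\bar\lambda)\label{r4}
\end{align}
and the conjugate of (\ref{r2}).

The $\partial_p$ component of the first relation in (\ref{alg}) is
$M=2p-\kappa\lambda$, which is (\ref{r1}). Its $\partial_\rho$ component is then
(\ref{r2}). The second relation is conjugate to the first, and the third is
(\ref{r3}). When these relations hold,
\[
[\delta,[Y,\bar Y]]+[Y,[\bar Y,\delta]]+[\bar Y,[\delta,Y]]=JY-\bar J\bar Y,
\]
where
\[
J=\delta(N)+\bar Y(M)-\bar MN
=\delta(N)+2-\kappa\bar Y(\lambda)-(2p-\kappa\bar\lambda)N .
\]
We read the Jacobi identity with $\delta,Y,\bar Y$ as a formal basis, so that it
means $J=0$. By (\ref{r3}), $J=\bar J$. By (\ref{r1}),
\[
F\delta(N)=\delta(\tau)+\kappa\rho^2+4p^2\rho+6p\tau
-\kappa FN(\lambda+\bar\lambda).
\]
Hence $\kappa F(J+\bar J)$ is the right side of (\ref{r4}) minus its left side,
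which gives the result.

\begin{proposition}
The relations {\rm(\ref{alg})} and their Jacobi identity hold if and only if
$F,\tau,\lambda$ satisfy the resolving system.
\end{proposition}

\section{Conclusions and outlook}

The classification of the invariant solutions in the family (\ref{sol}) takes
three steps.
\begin{enumerate}
\item Expand the invariance condition in partial fractions, as in (\ref{key}).
\item Use the value at infinity to find $a$.
\item Use one residue to find $b$.
\end{enumerate}
The two resulting equations also occur in \cite{msw}. The gain is that they
appear here at once and are solved without separation constants or genericity
assumptions. The sign $\kappa$ affects only the reality conditions (\ref{adm}),
and all the exceptional functions are instances of (\ref{b}).

The first step is available whenever $e^u$ is rational in $t$, because $R$ is
then rational too. It may be useful for other equations with solutions that
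depend rationally on one variable.

\end{document}
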